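# Vacuum Decay Induced by Thin Shell Fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the flyover description of false vacuum decay, initial data are drawn from the Gaussian vacuum distribution of a free field and then evolved classically. Existing estimates in flat spacetime give a decay exponent of the same order as the bounce action. In 3+1 dimensions this action grows as $\epsilon^{-3}$ when the splitting $\epsilon$ of the vacua is small. Huang and Ford obtained the smaller power $\epsilon^{-2}$ by adding a quadratic operator fluctuation, under an unproved independence assumption. We prove that linear fluctuations alone do better than both estimates. A thin outgoing shell causes decay with an exponent at most of order $\epsilon^{-4/3}$. A fluctuation of the field velocity alone does so with an exponent at most of order $\epsilon^{-5/3}$. The proofs use the full nonlinear field equation. It follows that the flyover and instanton descriptions are inequivalent, even in the order of magnitude of the exponent.

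## I. Introduction

A scalar field in a local minimum of its potential can reach a lower minimum by quantum tunneling. The rate is proportional to $e^{-B}$, where $B$ is the action of Coleman's bounce [1]. Another description, developed by Linde [2] and later authors [3–8], works in real time. A large fluctuation is assigned its probability in the free field vacuum and is then used as initial data for the classical field equation. This is called the stochastic or flyover description.

Several authors have estimated that the flyover exponent $A$ in flat spacetime differs from $B$ only by a numerical factor [5–8]. In particular, Blanco-Pillado, Deng and Vilenkin [6] and Huang and Ford [8] treated velocity fluctuations filling a region as large as the critical bubble. In the thin wall limit they found $A\propto\epsilon^{-3}$, the same power as in $B$. It was noted in Ref. [6] that such a profile need not be optimal. Huang and Ford also proposed a two step process involving the averaged operator $\dot\phi^2$. Its exponent is proportional to $\epsilon^{-2}$, provided that large linear and quadratic fluctuations are uncorrelated.

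Whether flyover and tunneling are the same process remains disputed. Lattice simulations in lower dimensions give rates above the instanton rate [9,10]. Recent work in 1+1 dimensions attributes the difference to renormalization, and asks whether the two descriptions are equivalent more generally [11].

We will show that they are not. The fluctuations we use are hollow shells, much smaller than the critical bubble and bounded by two ultrarelativistic walls. They lower the power of $1/\epsilon$ from 3 to $4/3$, or to $5/3$ if only $\dot\phi$ fluctuates.

Classically allowed decay has also been studied in connection with particle collisions [12]. Our method of following a wall builds on Jerrard [13] and Galvão-Sousa and Jerrard [14], who bound a weighted energy in excess of that of a kink. Their estimates concern a fixed smooth wall trajectory. We need an estimate which remains uniform while the radius grows by an unbounded factor, and this is the main technical step.

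Section II defines the model and states the result. Section III treats the classical dynamics of a pair of walls. Sections IV and V apply it to the two kinds of fluctuation. Section VI bounds the decay probability, and Sect. VII summarizes the results and their limits. We set $\hbar=c=1$.

## II. Instanton and Flyover Exponents

### A. The Model

We use the potential of Ref. [8],

$$U(\phi)=\frac{\lambda}{8}(\phi^2-a^2)^2+\frac{\epsilon\lambda a^3}{2}(\phi-a). \tag{2.1}$$

It has a false vacuum $\phi_+$, a true vacuum $\phi_-$ and a maximum $\phi_m$. For small $\epsilon$, the bounce action and the two step exponent found there are

$$B\simeq\frac{8\pi^2}{3\lambda\epsilon^3},\qquad C_{\rm HF}\simeq\frac{2(2+\sqrt\lambda)}{\lambda\epsilon^2}. \tag{2.2}$$

Let $\Delta=(\phi_+-\phi_-)/2$ and $\phi=\phi_++\Delta(u-1)$, and measure lengths in units of $2/(\sqrt\lambda\,\Delta)$. The action acquires the overall factor $4/\lambda$, and the field equation becomes exactly

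$$u_{tt}-\nabla^2u+V'(u)=0,\qquad V=\tfrac12(1-u^2)^2-\tfrac h3(1-u)^2(2+u). \tag{2.3}$$

Here $h=3\phi_m/\Delta\simeq3\epsilon$ and $V'=(1-u^2)(h-2u)$. The false vacuum is $u=1$, with $V=0$. The true vacuum is $u=-1$, with $V=-4h/3$. Our large parameter will be

$$\Lambda=\frac{3}{2h}\simeq\frac1{2\epsilon}.$$

We use the following standard facts about Eq. (2.3) [15]. Smooth, compactly supported data for $(u-1,u_t)$ have a global smooth solution. Signals travel at most at unit speed. At any fixed time, the solution depends continuously on the data in $H^1\times L^2$.

### B. Linear Field Fluctuations

The Gaussian Wigner distribution of the free vacuum gives the data $v=u-1$, $u_t$ the weight $e^{-A}$, where [5,9]

$$A=\frac4\lambda\int\frac{d^3k}{(2\pi)^3}\left(\omega|\hat v|^2+\frac{|\hat u_t|^2}{\omega}\right),\qquad\omega^2=k^2+4-2h. \tag{2.4}$$

References [6,8] use instead the exponent $\bar O^2/(2\langle \bar O^2\rangle)$ of one averaged linear operator. When $\bar O$ is evaluated on the free field with the given data, the Cauchy–Schwarz inequality shows that this is at most $A$. An upper bound on $A$ therefore holds for every choice of sampling functions.

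We say that compactly supported data *decay* if the volume of the region where $U(\phi)<U(\phi_+)$ tends to infinity as $t\to\infty$.

**Theorem.** *There are constants $C$ and $\epsilon_0>0$, independent of $\lambda$ and $a$, with the following property. For $0<\epsilon<\epsilon_0$ there exist smooth, compactly supported data which decay and satisfy*

$$A\le\frac{C}{\lambda\,\epsilon^{4/3}}. \tag{2.5}$$

*There also exist such data with $\phi=\phi_+$ everywhere and*

$$A\le\frac{C}{\lambda\,\epsilon^{5/3}}. \tag{2.6}$$

### C. Origin of the Powers

The following argument is only a guide to the proof. A wall of radius $r_0$ and Lorentz factor $\gamma$ has energy of order $\gamma r_0^2$. It can pass the critical radius if $\gamma r_0^2\gtrsim\epsilon^{-2}$. It behaves as a thin wall if $\gamma\lesssim r_0$, a condition familiar from the collapse of domain walls [16]. Thus we may take $r_0\sim\epsilon^{-2/3}$.

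If a second wall follows closely behind the first, the interior can be left in the false vacuum. Equation (2.4) then gives $\lambda A\sim r_0^2\sim\epsilon^{-4/3}$, independently of $\gamma$.

A pure velocity fluctuation also sends a pulse inward. We take $r_0\sim\epsilon^{-5/6}$ in that case, so that its reflection from the origin arrives too late to matter.

## III. Classical Field Dynamics

### A. A Criterion for Decay

Suppose that $u=1$ outside a ball of radius $R(t)=t+\text{const}$. No symmetry is needed here. Let $E$ be the conserved energy, and let

$$\Pi=-\int u_t\,\mathbf x\cdot\nabla u\;d^3x .$$

Equation (2.3) and integration by parts give

$$\dot\Pi=\int(3u_t^2+|\nabla u|^2)\,d^3x-3E\ \ge\ \frac{2\sqrt3}{R}\,\Pi-3E. \tag{3.1}$$

Set $c_*=3/(2\sqrt3-1)<1.22$. Then $(\Pi-c_*ER)R^{-2\sqrt3}$ is nondecreasing. If

$$\Pi>c_*ER \tag{3.2}$$

at one time, $\Pi$ grows at least as $t^{2\sqrt3}$. The kinetic and gradient energies together are at least $\Pi/R$, so $-\int V\,d^3x\ge\Pi/R-E$. Since $V\ge-4h/3$, the volume where $V<0$ grows at least as $t^{2\sqrt3-1}$. Hence Eq. (3.2) implies decay.

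### B. Null Coordinates and Wall Trajectories

Now assume spherical symmetry. For a small parameter $\nu>0$, let

$$t=L(x+\nu z),\qquad r=L\rho,\qquad \rho=x-\nu z,\qquad L=\Lambda/\sqrt\nu. \tag{3.3}$$

With $w=\Lambda(1-u^2)$ and $w_u=-2\Lambda u$, Eq. (2.3) becomes

$$u_{xz}+\frac{u_z-\nu u_x}{\rho}+ww_u+\tfrac32w=0. \tag{3.4}$$

We work in the region $\Omega=\{0<x\le2,\ 0<z\le20,\ \rho\ge0\}$ and write $y=5z/x^5$.

Given functions $\alpha,\beta,\mu$ of position, define

$$\mathcal E=\beta u_z^2+\alpha w^2+2\mu wu_z,\qquad \mathcal F=\alpha u_x^2+\beta w^2-2\mu wu_x. \tag{3.5}$$

Write $\alpha=M/\ell$ and $\beta=M\ell$. Both expressions are nonnegative if $|\mu|\le M$. The $\mu$ terms subtract the energy of a kink, as in Bogomolny's argument [17]. By Eq. (3.4), the divergence $\mathcal D=\partial_x\mathcal E+\partial_z\mathcal F$ is

$$\begin{aligned}\mathcal D={}&\alpha_zu_x^2+\beta_xu_z^2+(\alpha_x+\beta_z)w^2+2w(\mu_xu_z-\mu_zu_x)\\&-(\alpha u_x+\beta u_z)\left[\frac2\rho(u_z-\nu u_x)+3w\right].\end{aligned} \tag{3.6}$$

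We first choose the weights in the limit $x\to0$ at fixed $y$. Call the region $2\le y\le3$ the *gap*. Let $n(y)$ be smooth and nonincreasing, equal to $1$ below the gap and to $1/2$ above it. Let $d(y)=3/4$ below the gap, with $d'=-\frac54y^{4/5}n'$. Set

$$\mathcal A_0=ny^{-1/5},\quad \mathcal B_0=\tfrac14ny^{4/5}+d,\quad M_0=\sqrt{\mathcal A_0\mathcal B_0},\quad \ell_0=\sqrt{\mathcal B_0/\mathcal A_0}. \tag{3.7}$$

Then

$$\mathcal B_0'=-y\mathcal A_0',\qquad (M_0^2)'=\mathcal A_0'\left(d-\tfrac34ny^{4/5}\right).$$

Thus $M_0$ has one nondegenerate minimum on each side of the gap. The first is at $y_1=1$. The second is at a point $y_2>5$, because $d(3)\ge11/8$. At these points

$$\ell_0=\sqrt{y_j},\qquad \ell_0'=\frac1{5\sqrt{y_j}}. \tag{3.8}$$

Let $M_j=M_0(y_j)$, $s_1=1$ and $s_2=-1$. Choose a smooth function $\mu_0(y)$ equal to $M_1$ below the gap and to $-M_2$ above it, with $|\mu_0|<M_0$ in the gap.

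The two reference walls are the curves $z=S_j(x)$ with $S_j(0)=0$ and $S_j'=\ell_j^2$. Here $\ell_j$ is the smaller positive root of

$$\rho^2\left(\ell_j^{-1}+\nu\ell_j\right)=y_j^{-1/2}+s_j\rho^3. \tag{3.9}$$

This is the energy equation of a thin wall, and $j=1$ is the outer wall. Differentiating it gives

$$\ell_j'=\ell_j^2H_j,\qquad H_j=\frac2\rho\left(\ell_j^{-1}+\nu\ell_j\right)-3s_j. \tag{3.10}$$

At $\nu=0$ we have $\ell_j=x^2/(y_j^{-1/2}+s_jx^3)$. The outer wall then exists for $0\le x\le2$ and has $y\le1$. The inner wall has $y\ge y_2$ and leaves $\Omega$ through $z=20$.

By smooth dependence on $\nu$, there is a $\nu_0>0$ such that for $\nu\le\nu_0$ both walls exist throughout their passage across $\Omega$ and stay on opposite sides of the gap. Their positions $Y_j=5S_j/x^5$ are smooth in $(x,\nu)$ up to $x=0$, where $Y_j=y_j$.

### C. A Weighted Energy

Fix a compact interval $J$ of positive values of $y$ whose interior contains the gap and both walls. Since $M_0\to\infty$ as $y\to0$ or $y\to\infty$, we may require $M_0\ge10\max M_j$ outside $J$. Let $\sigma=\nu z/x$, which lies in $(0,1]$. Decrease $\nu_0$ so that $\sigma<1/4$ for $y\in J$. Set

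$$\mu=\mu_0(y)\chi_0(\sigma),$$

where $\chi_0$ decreases smoothly from $1$ for $\sigma\le1/4$ to $0$ for $\sigma\ge1/2$.

For $y$ outside $J$, take

$$\alpha=\rho^2\left(nx^{-4}y^{-1/5}+\nu d\right),\qquad \beta=\rho^2\left[\tfrac14n\left(1-\tfrac\sigma5\right)y^{4/5}+d\right]. \tag{3.11}$$

Here $M\ge M_0/5$ for $\sigma\le1/2$, so $|\mu|\le M/2$.

For $y\in J$, take $M$ and $\ell/x^2$ positive and smooth in $(x,y,\nu)$, including $x=0$ and $\nu=0$, with these properties:

1. They agree with Eq. (3.11) near the ends of $J$, and equal $M_0$ and $\ell_0$ at $x=0$.
2. Near wall $j$, $M=M_0(y_j+\zeta)$, where $\zeta=y-Y_j$. Off the walls, $M>|\mu|$.
3. On wall $j$, $\ell=\ell_j$ and $\ell_z=H_j/2$.

To construct them, note that condition 3 prescribes $\ell/x^2$ and its $y$ derivative on the wall, and reduces to Eq. (3.8) at $x=0$. Near the wall it can therefore be met by adding to $\ell_0(y_j+\zeta)$ an affine function of $\zeta$ which vanishes at $x=0$. Away from the walls and the ends of $J$, use $M=M_0+x$ and $\ell=x^2\ell_0$. A partition of unity joins these choices and preserves the conditions.

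For a spacelike or null curve $\Gamma\subset\Omega$, oriented toward increasing $z$, define

$$N[\Gamma]=\frac1\Lambda\int_\Gamma(\mathcal E\,dz-\mathcal F\,dx)\ge0. \tag{3.12}$$

Finally, let

$$E_0=\frac{4\pi L^3}{3}\cdot\frac{4h}{3}=\frac{8\pi L\Lambda}{3\nu}, \tag{3.13}$$

which is the vacuum energy released in a ball of radius $L$.

**Proposition.** *There are positive constants $\nu_0,K_0,N_0$ with the following property. Let $0<\nu\le\nu_0$, $0<x_1\le1$ and $\Lambda x_1^3\ge K_0$. Let $\Gamma$ be the part in $\Omega$ of the time slice $x+\nu z=x_1$ or, if $20\nu<x_1$, of the null line $x=x_1$. Let $u$ be a smooth spherical solution which equals $1$ for all sufficiently small $z$. Suppose that $N[\Gamma]\le N_0$, and that $|1+u|\le N_0$ where $\Gamma$ crosses the gap. Then at $t=2L$,*

$$I\equiv\int_{0<z\le20}\tfrac14(u_t-u_r)^2\,d^3x\ \ge\ 8E_0. \tag{3.14}$$

We prove this in the next two subsections. There the positive constants $C$ and $c$ are independent of $\Lambda,\nu,x_1$ and $u$. The symbol $\asymp$ means that the ratio of two quantities lies between two such constants.

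### D. Growth of the Weighted Energy

**Outside $J$.** Insert Eq. (3.11) into Eq. (3.6), and omit for the moment the terms containing $\mu$ or $3w$. The contribution of $d$ vanishes, which is energy conservation. What remains is

$$-\frac{n\rho^2}{x^4y^{1/5}}\left[\frac{u_x^2}{5z}+\left(1-\frac\sigma4\right)\left(\frac{2u_xu_z}{x}+\frac{5z\,u_z^2}{x^2}\right)+\frac{19\sigma}{20x}w^2\right]. \tag{3.15}$$

This is nonpositive, because $(1-\sigma/4)^2\le1-\sigma/4$.

In this region $\mathcal E\asymp\beta u_z^2+\alpha w^2$ and $\mathcal F\asymp\alpha u_x^2+\beta w^2$. Hence $|3w(\alpha u_x+\beta u_z)|\le C(\mathcal E+\mathcal F)$. The derivatives of $\mu$ occur only for $1/4\le\sigma\le1/2$. There they are $O(1/x)$, while $\alpha,\beta\ge c/x$. We conclude that

$$\mathcal D\le C(\mathcal E+\mathcal F). \tag{3.16}$$

**Inside $J$, outside the gap.** Put $P=u_x/x^2$ and $Q=x^2u_z$. Then $x^3\mathcal D$ is a quadratic form in $(P,Q,w)$ with coefficients smooth up to $x=0$. Apart from the $\mu$ terms, which occur only in the gap, its value at $x=0$ is

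$$\begin{aligned}&5\mathcal A_0'P^2-5y\mathcal B_0'Q^2-2\mathcal A_0PQ+(5\mathcal B_0'-5y\mathcal A_0'-2\mathcal A_0)w^2\\&\qquad=-\frac{\mathcal A_0}{y}(P+yQ)^2-b\,(P^2+y^2Q^2-2yw^2).\end{aligned} \tag{3.17}$$

Here $b=-5y^{-1/5}n'$ is nonnegative and vanishes outside the gap.

Away from the walls, let $(\xi_1,\xi_2,\xi_3)=(Q,P,w)$. Near wall $j$, let

$$\xi_1=\ell u_z+s_jw,\qquad \xi_2=u_x/\ell-s_jw,\qquad \xi_3=\zeta w.$$

Near that wall,

$$\ell\,\mathcal E=M_j\xi_1^2+(M-M_j)(\ell^2u_z^2+w^2),\qquad M-M_j\asymp\zeta^2,$$

and there is a corresponding formula for $\mathcal F/\ell$. In both cases, therefore,

$$x^2\mathcal E\asymp\xi_1^2+\xi_3^2,\qquad x^{-2}\mathcal F\asymp\xi_2^2+\xi_3^2. \tag{3.18}$$

We claim that $x^3\mathcal D$ has smooth coefficients as a quadratic form in $\xi$, even at a wall. Express Eq. (3.6) in terms of $\xi_1,\xi_2,w$, using $\alpha u_x+\beta u_z=M(\xi_1+\xi_2)$. The coefficient of $w^2$ is

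$$\frac2\ell(M_x+\ell^2M_z)=\frac2\ell\,M_0'(y_j+\zeta)\,(\partial_x+\ell^2\partial_z)\zeta .$$

The last two factors each vanish on the wall, so this coefficient is divisible by $\zeta^2$. On the wall, the coefficients of $\xi_1w$ and $\xi_2w$ are

$$s_jM\left(H_j-2\ell_x/\ell^2\right)\qquad\text{and}\qquad s_jM\left(H_j-2\ell_z\right).$$

Both vanish, by condition 3 and the relation $\ell_x+\ell^2\ell_z=\ell_j^2H_j$ from Eq. (3.10). These coefficients are thus divisible by $\zeta$, which proves the claim.

At $x=0$, the expression $P+yQ$ is a linear form $p(\xi)$ with bounded coefficients, and its coefficient of $\xi_2$ is bounded away from zero. Near a wall this follows from

$$P+yQ=\ell_0\xi_2+\frac{y}{\ell_0}\xi_1+s_j\frac{\ell_0^2-y}{\ell_0}\,w$$

and Eq. (3.8). Equation (3.17) and smoothness in $x$ now give

$$x^3\mathcal D\le-c\,p(\xi)^2+Cx|\xi|^2,\qquad |\xi|^2\le C\left[p(\xi)^2+\xi_1^2+\xi_3^2\right]. \tag{3.19}$$

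For small $x$ the $p^2$ terms have a negative sum, and Eq. (3.18) yields $\mathcal D\le C\mathcal E$. For $x$ bounded away from zero, $|\xi|^2\le C(\mathcal E+\mathcal F)$. Thus Eq. (3.16) holds here too. Its coefficient has no $1/x$ singularity, which is what allows us to start at arbitrarily small $x$.

**In the gap.** Choose $\eta>0$ with $\eta b\le\mathcal A_0/y$. Assume for now that $|1+u|\le\eta_1$ in the gap, where $\eta_1$ is a constant small enough that

$$(1+\eta)\frac{-2u}{1-u}\ge1.$$

Let $\Psi(u)=\int_{-1}^u(1-s^2)\,ds$ and $G=2(1+\eta)x^{-3}yb$. Within the gap, modify the current to

$$\tilde{\mathcal E}=\mathcal E+2\Lambda\mu_z\Psi+G(1+u)u_z,\qquad \tilde{\mathcal F}=\mathcal F-2\Lambda\mu_x\Psi. \tag{3.20}$$

The added terms vanish smoothly at the edges of the gap. Since $1+u=O(w/\Lambda)$ and $\Psi=O(w^2/\Lambda^2)$, their relative size is $O(1/\Lambda x^3)$. We have $x\ge x_1/2$ in the future of $\Gamma$. Hence $\tilde{\mathcal E}\asymp\mathcal E$ and $\tilde{\mathcal F}\asymp\mathcal F$ if $K_0$ is large.

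The divergence of the $\Psi$ terms cancels the $\mu$ terms in Eq. (3.6) exactly. Equation (3.4) gives

$$\partial_x[G(1+u)u_z]=G\left[PQ+\frac{2u}{1-u}w^2\right]+(1+u)\left[G_xu_z-G\frac{u_z-\nu u_x}{\rho}-\tfrac32Gw\right].$$

The last term is at most $C(1+1/\Lambda x^4)\mathcal E+C\mathcal F$. Add $x^3$ times the first term to Eq. (3.17). The $w^2$ terms have a nonpositive sum, and the others give

$$-\frac{\mathcal A_0}y(P+yQ)^2-b(P-yQ)^2+2\eta yb\,PQ\ \le\ -\frac{\mathcal A_0}{2y}(P+yQ)^2,$$

where we used $4yPQ\le(P+yQ)^2$. The $O(x)$ corrections are absorbed as in Eq. (3.19).

In all three regions we have now shown that

$$\partial_x\tilde{\mathcal E}+\partial_z\tilde{\mathcal F}\le C\left(1+\frac1{\Lambda x^4}\right)\tilde{\mathcal E}+C\tilde{\mathcal F}. \tag{3.21}$$

### E. Survival of the Outer Wall

Multiply the current by $\exp[-Cx-Cz+C/(\Lambda x^3)]$. This factor is bounded above and below by positive constants, and the new current has nonpositive divergence.

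Integrate between $\Gamma$ and a later time slice with $t\le2L$. Let $\Sigma$ be the part of that slice in $\Omega$ and in the future of $\Gamma$. The current vanishes for small $z$ and on the axis $\rho=0$. Its outward flux through $z=20$ is nonnegative. Therefore

$$N[\Sigma]\le C\,N[\Gamma]\le CN_0, \tag{3.22}$$

as long as $|1+u|\le\eta_1$ has held in the gap.

This condition cannot fail. On the segment of $\Sigma$ in the gap, Eq. (3.18) gives

$$\int|1-u^2|\,|du|\le CN_0 .$$

If the segment ends on $\Gamma$, it contains a point with $|1+u|\le N_0$. Otherwise it crosses the whole gap, and then $c\Lambda x^3\min(1-u^2)^2\le N[\Sigma]$. In either case $|1+u|\le C\sqrt{N_0}$ along the whole segment. For small $N_0$ this is less than $\eta_1/2$. By continuity, Eq. (3.22) holds up to $t=2L$.

On this final slice, integrate $-w\,du$ from $z=0$ to the gap. The result is $\Lambda[\frac43-O(N_0)]$. Away from the outer wall, $|w\,du|\le C(\mathcal E+\nu\mathcal F)\,dz$. Near it,

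$$-w\frac{du}{dz}=(\ell u_z-\xi_1)\left[(1+\nu\ell^2)u_z-\nu\ell(\xi_1+\xi_2)\right].$$

By Eq. (3.9), $\rho^2/\ell\to9$ on the wall at $t=2L$ as $\nu\to0$. For small $\nu_0$ and a small fixed neighborhood of the wall, the right side is thus at most

$$\tfrac2{17}\rho^2u_z^2+C(\mathcal E+\nu\mathcal F).$$

With $N_0$ small, Eq. (3.22) now gives $\int\rho^2u_z^2\,dz\ge8\cdot\frac43\Lambda$. Since $I=(2\pi L/\nu)\int\rho^2u_z^2\,dz$, this proves the Proposition. ∎

We will use it in the following way. Suppose in addition that $u=1$ for $r\ge t$, that $E\le3E_0$, and that $\nu_0\le1/160$. At $t=2L$, the kinetic and gradient energies total at most $E+8E_0\le11E_0$. The outgoing part $I$ lies at $r\ge2L(1-20\nu)$. Using

$$-u_tu_r=\tfrac14(u_t-u_r)^2-\tfrac14(u_t+u_r)^2,$$

we find

$$\frac{\Pi}{2L}\ge(1-20\nu)I-(11E_0-I)\ge4E_0. \tag{3.23}$$

Since $c_*E<3.66E_0$, the criterion (3.2) holds and the solution decays.

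## IV. Vacuum Decay Induced by an Outgoing Shell

### A. The Profile

Let $K\ge K_0$ be a large constant. For $|q-y_j|\le1/4$, define

$$F(q)=-s_j\tanh\frac{K(q-y_j)}{5\sqrt{y_j}}. \tag{4.1}$$

Use a fixed even cutoff to join this to $-s_j\,\mathrm{sgn}(q-y_j)$ at $|q-y_j|=1/2$. Continue $F$ as $-1$ between the two walls and as $+1$ outside them. Then $f=F-1$ is smooth, takes values in $[-2,0]$, and is supported in $[\frac12,y_2+\frac12]$. Each wall is odd about its center, so

$$\int F(1-F^2)\,dq=0. \tag{4.2}$$

We also need

$$\int f'^2\,dq=\frac{4K}{15}\left(1+y_2^{-1/2}\right)+O(e^{-cK}) \tag{4.3}$$

and

$$N_K\equiv\int\left[\frac5K\mathcal B_0F'^2+\frac K5\mathcal A_0(1-F^2)^2+2\mu_0(1-F^2)F'\right]dq=O(K^{-2}). \tag{4.4}$$

To check Eq. (4.4), note that near $y_j$ the integrand is

$$\frac K5(1-F^2)^2\left(\frac{\mathcal B_0}{y_j}+\mathcal A_0-\frac{2M_j}{\sqrt{y_j}}\right).$$

The last factor vanishes to second order at $y_j$, and the wall has width of order $1/K$. The cutoff regions contribute exponentially little.

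Fix $K$ so that $N_K\le N_0/2$ and $\int f'^2dq\le1.45\,(4K/15)$. The profile is now independent of $\epsilon$, and constants from here on may depend on $K$. Define

$$x_0=\left(\frac K\Lambda\right)^{1/3},\qquad r_0=Lx_0,\qquad \delta=\frac{2K^2}{5r_0},\qquad q=\frac{t-r}{\delta}=\frac{5z}{x_0^5}. \tag{4.5}$$

### B. The Initial Data and Their Exponent

Take $\nu=\nu_0$, and impose at time $t=r_0$ the data

$$u=1+\frac{r_0}{r}f(q),\qquad u_t=\frac{r_0}{r\delta}f'(q). \tag{4.6}$$

They describe an outgoing shell of radius $r_0$ and thickness of order $\delta$. By causality, $u=1$ for $q\le1/2$ at all later times.

Let $\Gamma$ be the initial slice, so that $x_1=x_0$. As $\epsilon\to0$, we have $y\to q$, $u\to F$ and $u_q\to F'$ uniformly on the shell. Also $u_x=O(1/x_0)$, so the $\mathcal F$ term in Eq. (3.12) is $O(x_0^4)$. Hence $N[\Gamma]\to N_K$, and $u\to-1$ in the gap. The Proposition applies.

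The energy of the shell is

$$E=\frac{4\pi r_0^2}{\delta}\int f'^2dq+O(r_0^2\delta)\le[1.45+o(1)]\,E_0, \tag{4.7}$$

because $4\pi r_0^2/\delta=15E_0/(4K)$. By Eq. (3.23), the data decay.

It remains to bound $A$. If a radial function has the form $\varphi(r)/r$, its three dimensional integral in Eq. (2.4) is at most $4\int_{-\infty}^\infty\omega^{\pm1}|\hat\varphi(k)|^2dk$, where $\varphi$ is extended by zero to $r<0$. Using $|k|\le\omega\le|k|+2$ and rescaling $k$ by $\delta$, we obtain

$$A\le\frac{64\,r_0^2}{\lambda}\int(|k|+\delta)\,|\hat f(k)|^2\,dk\le\frac{Cr_0^2}{\lambda}. \tag{4.8}$$

Since $r_0^2=K^{2/3}\Lambda^{4/3}/\nu_0$, this proves Eq. (2.5).

## V. Vacuum Decay Induced by Velocity Fluctuations

Now let the field start exactly in the false vacuum, as in Refs. [3,6,8]. Take $\nu=\theta x_0$, where $\theta$ is a small constant to be fixed below. At $t=r_0$ impose

$$u=1,\qquad u_t=\frac{2r_0}{r\delta}f'(q). \tag{5.1}$$

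The energy is twice the leading term of Eq. (4.7), so $E\le3E_0$. Equation (4.8) again holds, now with

$$r_0^2=K^{1/3}\Lambda^{5/3}/\theta. \tag{5.2}$$

We must show that these data decay. They produce an incoming pulse as well as the outgoing one. We will apply the Proposition on a null line behind the incoming pulse.

Let

$$X=\frac x{x_0}-1,\qquad \kappa=\frac{\theta x_0^5}{5},\qquad \varrho=\frac\rho{x_0}=1+X-\kappa q,\qquad \psi=\varrho\,(u-1).$$

The field equation becomes

$$\psi_{Xq}=-\tfrac15K^2\varrho\,V'(u). \tag{5.3}$$

The initial slice is $X=-\kappa q$, and the data are those of the free wave $f(q)-f(-X/\kappa)$. We consider

$$X\le X_*\equiv\kappa^{1/5},\qquad q\le q_2\equiv100/x_0^5 .$$

The second condition is $z\le20$. Since $\kappa q_2=20\theta$, we have $\varrho=1+O(\theta+X_*)$. In the estimates below, the constants are independent of $\theta$, and $\epsilon$ is taken small after $\theta$ is fixed.

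### A. Separation of the Pulses

First consider the strip $0\le q\le q_1\equiv y_2+1$, whose area in the $(X,q)$ plane is $O(X_*)$. Integrate Eq. (5.3) over backward characteristic triangles, recalling that $\psi=0$ for $q\le1/2$. While $|\psi|\le5$, this gives

$$\psi=f(q)-f(-X/\kappa)+O(X_*),\qquad \psi_q=f'(q)+O(X_*). \tag{5.4}$$

By continuity, the bound on $\psi$, and hence Eq. (5.4), holds throughout the strip.

For $X\ge0$ the incoming term vanishes. The same integration then gives, on the edge $q=q_1$,

$$\psi=-\tfrac15K^2X\int V'(F)\,dq+O(\kappa+X_*^2)=O(X_*^2).$$

Here we used Eq. (4.2), which makes the integral $O(h)$, and $h=O(x_0^3)\le X_*$. The part of this edge with $X<0$ has length $\kappa q_1$, and there $-o(1)\le\psi\le2+o(1)$. Therefore

$$\int_{q=q_1}\varrho^2V\,dX\le C(\kappa+X_*^5)\le C\kappa. \tag{5.5}$$

### B. The Wake of the Incoming Pulse

For $q_1\le q\le q_2$ the initial data vanish. Equation (5.3) implies

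$$\partial_X(\psi_q^2)+\tfrac25K^2\partial_q(\varrho^2V)=\tfrac25K^2\kappa\varrho\left[(u-1)V'-2V\right]. \tag{5.6}$$

While $1/2\le u\le4$, we have $V\asymp(u-1)^2$, and the right side is at most $C\kappa\varrho^2V$. Multiply by $e^{-C\kappa q}$, integrate, and use Eq. (5.5). On every segment of constant $X$ or constant $q$ in this region, respectively, we obtain

$$\int\psi_q^2\,dq\le C\kappa,\qquad\int V\,dX\le C\kappa. \tag{5.7}$$

The first bound shows that $\psi$ changes by at most $C\sqrt{\kappa q_2}=O(\sqrt\theta)$ along a line of constant $X$. Each such line begins on $q=q_1$ or on the initial slice. For small $\theta$, therefore, $u$ stays strictly inside $(1/2,4)$. By continuity, Eq. (5.7) holds throughout the region.

Multiply the second bound by $q^{-1/5}$ and integrate over $q$. Averaging over $0\le X\le X_*$ shows that for some $X_1$ in this interval,

$$\int_{q_1}^{q_2}q^{-1/5}V\,dq\le\frac{C\kappa q_2^{4/5}}{X_*}\le C\theta^{4/5}. \tag{5.8}$$

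Since $\varrho u_q=\psi_q+\kappa(u-1)$, the first bound gives on the same line

$$\int_{q_1}^{q_2}q^{4/5}u_q^2\,dq\le C\kappa q_2^{4/5}\le C\theta^{4/5}. \tag{5.9}$$

Let $\Gamma$ be the line $X=X_1$. For $y\ge1$, our weights obey $\alpha\le Cx^{-2}y^{-1/5}$ and $\beta\le Cx^2y^{4/5}$. Hence

$$\Lambda^{-1}\mathcal E\,dz\le C\left(q^{4/5}u_q^2+q^{-1/5}V\right)dq\qquad(q\ge q_1).$$

By Eq. (5.4), the part of $\Gamma$ with $q\le q_1$ contributes $N_K+o(1)$, and $u\to-1$ in the gap. Thus

$$N[\Gamma]\le N_K+C\theta^{4/5}+o(1).$$

Choose $\theta<1/20$ small enough that this is less than $N_0$ for all small $\epsilon$. The Proposition and Eq. (3.23) show that the data decay. With Eqs. (4.8) and (5.2), this proves Eq. (2.6) and completes the proof of the Theorem. ∎

## VI. The Decay Probability

### A. A Lower Bound

A single configuration has zero probability, so we must check that nearby ones also decay. Let $D$ denote either of our sets of data for $(u-1,u_t)$. Equation (3.23) satisfies the criterion (3.2) strictly, even with $R=t+r_0$, because $r_0/L\to0$. Both $E$ and $\Pi(2L)$ are continuous functions of the data in $H^1\times L^2$. Hence there is a $\tau>0$ such that all data supported in $r\le2r_0$ and within $2\tau$ of $D$ decay. They need not be spherical.

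Vacuum fluctuations must be averaged before they can serve as classical data. Let $Z$ be distributed with the Gaussian weight (2.4), and take the data to be

$$\mathcal RZ=\chi\,(g*Z).$$

Here $g$ is a smooth, compactly supported sampling function of unit integral. The smooth cutoff $\chi$ equals $1$ for $r\le r_0$ and vanishes for $r\ge2r_0$. Take $g$ narrow enough that $\|\mathcal RD-D\|<\tau$.

Let $S$ be the set on which $\|\mathcal RZ\|<\tau$. Every $Z$ in $D+S$ leads to decay. By the Cameron–Martin formula [18], translation by $D$ multiplies the Gaussian measure by $e^{-A[D]-l(Z)}$, with $l$ linear. Since $S=-S$,

$$\mathrm{Prob}(\text{decay})\ \ge\ e^{-A[D]}\int_S\cosh l(Z)\;d\mathrm{Prob}\ \ge\ e^{-A[D]}\,\mathrm{Prob}(S).$$

The mean of $\|\mathcal RZ\|^2$ is finite and proportional to $\lambda$. For fixed $\epsilon$ and $g$, and all sufficiently small $\lambda$, we therefore have

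$$\mathrm{Prob}(\text{decay})\ \ge\ \tfrac12\exp\left(-\frac{C}{\lambda\epsilon^{4/3}}\right). \tag{6.1}$$

If only $\dot\phi$ is sampled, the same argument applies with $5/3$ in place of $4/3$.

### B. Return of the Borrowed Energy

We have evolved the data without interruption, as in Refs. [4–7,9]. In their simulations, Huang and Ford model the return of the energy of the fluctuation by resetting $\dot\phi$ to zero after a short time. Our result does not cover such an early reset.

It does cover a late one. For $t\ge2L$, Eqs. (3.1) and (3.23) give $\Pi/t\ge cE_0(t/L)^{2\sqrt3-1}$. Energy conservation gives $\int|\nabla u|^2d^3x\le CE_0(t/L)^3$. By the Cauchy–Schwarz inequality,

$$\int u_t^2\,d^3x\ge cE_0\,(t/L)^{4\sqrt3-5}.$$

After a fixed multiple of $L$, the kinetic energy exceeds $E$. A reset then leaves $\Pi=0$ and negative total energy, so Eq. (3.2) still holds. For the outgoing shell, $L$ is of the order of the critical radius. This is the duration assumed in Ref. [8] for the quadratic fluctuation.

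## VII. Summary and Conclusions

In the thin wall limit, the exponents compare as follows.

| Process | $\lambda\times$ exponent | Status |
|---|---|---|
| Tunneling [1] | $\epsilon^{-3}$ | instanton approximation |
| $\dot\phi$ fluctuation filling a ball [6,8] | $\epsilon^{-3}$ | estimate |
| $\dot\phi^2$ and $\dot\phi$ fluctuations [8] | $\epsilon^{-2}$ | estimate assuming independence |
| $\dot\phi$ fluctuation on a shell | $O(\epsilon^{-5/3})$ | proved in Sect. V |
| Outgoing shell | $O(\epsilon^{-4/3})$ | proved in Sect. IV |

For the outgoing shell, $A/B=O(\epsilon^{5/3})$ and $A/C_{\rm HF}=O(\epsilon^{2/3})$. Within the flyover description, linear fluctuations thus have a parametrically smaller exponent than both tunneling and the two step process. The agreement with the bounce action found earlier comes from restricting the shape of the fluctuation.

Equation (6.1) holds as $\lambda\to0$ with a fixed sampling function, where corrections to the potential from renormalization vanish. Such corrections therefore cannot make the two descriptions equivalent in general. Neither can a fixed rescaling of the fluctuation amplitude, such as those tested in Ref. [9], since that multiplies $A$ by a constant.

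These results have three limits. They are upper bounds on the best exponent, and we have not shown that $4/3$ or $5/3$ is optimal. We have not evaluated $C$ or $\epsilon_0$, so no claim is made for a particular value such as $\epsilon=0.1$. Finally, they are statements about the flyover description, and do not show that Coleman's rate is wrong for an undisturbed false vacuum. Like the fluctuations of Refs. [6,8], our shells carry positive energy, which the preparation or measurement of the state must supply. Any version of the flyover description which is meant to reproduce tunneling must exclude these shells or give them a much smaller weight.
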